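\documentclass[aps,prd,reprint,nofootinbib,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\vk}{{\bm k}}
\newcommand{\vn}{{\bm n}}
\newcommand{\vphi}{{\bm \phi}}

\begin{document}

\title{The peak of sound velocity in two color dense QCD:\\ a universal law near the chiral limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the peak of the sound velocity $c_s$ in two color, two flavor QCD (QC$_2$D) with light quarks, without using a model.
The peak is usually thought to lie beyond the reach of chiral perturbation theory.
We show that it moves into that domain as the quark mass $m$ decreases, and that it is the only maximum there.
Its baryon chemical potential $\mu_*$ and height obey
$\mu_*^6\simeq 12\pi^2F^2m_\pi^4/\ln(F/m_\pi)$ and $1-c_s^2\simeq 12\,m_\pi^4/\mu_*^4$,
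where $F$ is the pion decay constant.
The exponents and coefficients are exact as $m\to0$.
We obtain all corrections in inverse powers of the logarithm and, from a two-loop calculation, the first power correction.
The decrease of $c_s$ beyond the peak is caused by the zero-point energy of four gapped Goldstone modes, and a sum rule expresses it through a pion total cross section.
The density at the peak vanishes like $m^{1/3}$ up to a logarithm, so the peak precedes quark saturation.
In the Nambu--Jona-Lasinio model we find the same exponents, with the lowest quark level only half filled at the peak.
The chiral results extend to QCD at finite isospin density.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two color QCD (QC$_2$D) with two flavors has no sign problem, and ideas about cold dense matter can be tested in it.
Its lightest baryons are diquarks degenerate with the pions.
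They condense when the baryon chemical potential $\mu$ reaches $m_\pi$ \cite{Kogut}.
One such idea, motivated by neutron stars, is that the sound velocity $c_s$ has a peak between hadronic and quark matter \cite{McLerranReddy,Kojo21,FKM}.

Kojo and Suenaga \cite{KS} studied this peak in QC$_2$D with a coherent state model and the Nambu--Jona-Lasinio (NJL) model.
They found numerically that matter stiffens well before the baryon cores overlap.
They attributed this to quark saturation, the filling of quark levels at low momenta.
Lattice simulations have since found $c_s^2>1/3$ in QC$_2$D \cite{IidaItou,Itou} and in QCD at finite isospin density \cite{Brandt,Abbott}.
Peaks have been obtained in the linear sigma model, where they are ascribed to the $\sigma$ meson \cite{Kawaguchi}, and in several quark models \cite{Chiba,BrandtRG,Pasqualotto,Khunjua}.

Model independent calculations have so far explained only the rising side.
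Chiral perturbation theory (ChPT) at leading order gives \cite{SonStephanov,Hands}
\begin{equation}
c_s^2=\frac{\mu^4-m_\pi^4}{\mu^4+3m_\pi^4}\,,
\label{eq:LO}
\end{equation}
which increases monotonically to $1$.
Since $c_s^2\to1/3$ at high density, a maximum must exist somewhere, and for very light pions it should be close to $1$ \cite{McLerran26}.
This argument does not say where the maximum is, how close to $1$ it is, or what causes it.
Loop corrections are known at one loop in QC$_2$D \cite{STV}.
In isospin QCD they are known at one loop and, for massless quarks, at two loops \cite{AYZ}.
At the physical pion mass they produce no peak \cite{AYZ,Ma}.
The departure from Eq.~(\ref{eq:LO}) has therefore been attributed to heavier hadrons \cite{Kawaguchi} or to quarkyonic matter \cite{Fujikura}.

A simple parametrization shows why light quarks are different.
Add a quartic term to the leading order pressure,
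\begin{equation}
P=\frac{F^2}{2}\bigg(\mu^2+\frac{m_\pi^4}{\mu^2}\bigg)+\ell\mu^4+{\rm const.}
\end{equation}
For $m_\pi\ll\mu\ll F$ this gives
\begin{equation}
1-c_s^2\simeq\frac{4m_\pi^4}{\mu^4}+\frac{8\ell\mu^2}{F^2}\,.
\end{equation}
The leading order curve is so flat at $\mu\gg m_\pi$ that a small correction can turn it over.
If $\ell>0$ this happens at $\mu\propto m_\pi^{2/3}$, which is much larger than $m_\pi$ and yet vanishes in the chiral limit.
To make this a statement about QC$_2$D, one must determine $\ell$, which runs with $\mu$, and show that no other term competes.

We do both in this paper.
The only input is the chiral expansion, in the form stated in Sec.~\ref{sec:structure}.
We find that for small quark mass $m$ the sound velocity has exactly one maximum $c_*$ in the chiral domain, at $\mu=\mu_*$, where
\begin{equation}
\mu_*^6\simeq\frac{(4\pi F)^2m_\pi^4}{t}\,,\qquad
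1-c_*^2\simeq\bigg(12+\frac8t\bigg)\frac{m_\pi^4}{\mu_*^4}\,.
\label{eq:main}
\end{equation}
Here $t\simeq\ln(\Lambda^2/\mu_*^2)-1$, and $\Lambda$ is a scale fixed by pion scattering in vacuum.
The relative corrections are of order $m_\pi^4/\mu_*^4\to0$, and we compute the first of them.
As $m\to0$ we have $t\simeq\frac43\ln(F/m_\pi)$, so that $\Lambda$ drops out and no free parameter is left.
These are asymptotic laws. They do not apply at the quark masses of present simulations (Sec.~\ref{sec:validity}).

In Sec.~\ref{sec:chiral} we set up the chiral expansion, and in Sec.~\ref{sec:loops} we compute the pressure.
Section~\ref{sec:peak} derives the peak.
Section~\ref{sec:sumrule} relates it to pion scattering.
In Sec.~\ref{sec:NJL} we return to the NJL model and to quark saturation.
We summarize in Sec.~\ref{sec:summary}.

\section{Diquark condensate in the chiral expansion}
\label{sec:chiral}

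\subsection{Effective Lagrangian}

Massless QC$_2$D with two flavors breaks $SU(4)$ to $Sp(4)$, or equivalently $SO(6)$ to $SO(5)$ \cite{Kogut,Brauner}.
The Goldstone field is a unit vector $\vn$ with six components.
Baryon number rotates the two diquark components.
The other $K=4$ components are the $\sigma$ direction and the three pions.
We keep $K$ general, because $K=2$ describes two flavor QCD at isospin chemical potential $\mu$.

We write
\begin{equation}
\vn=(\rho\cos\theta,\ \rho\sin\theta,\ \vphi/F)\,,\qquad \rho^2=1-\vphi^2/F^2 ,
\end{equation}
with $\vphi=(\phi_1,\dots,\phi_K)$.
The invariant measure is $\rmd\theta\,\rmd^K\phi$, so there is no Jacobian.
The leading Lagrangian is
\begin{align}
\mathcal L_2={}&\frac{F^2-\vphi^2}{2}(\partial\theta)^2+\frac12(\partial\vphi)^2\nonumber\\
&+\frac{(\vphi\cdot\partial\vphi)^2}{2(F^2-\vphi^2)}+FM^2\phi_1\,.
\label{eq:L2}
\end{align}
Here $M^2\propto m$ is the squared pion mass at leading order, and $F$ is the decay constant in the chiral limit.
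The chemical potential enters through
\begin{equation}
\theta=\mu x^0+\psi/F\,.
\end{equation}
At $M=0$ the terms with four derivatives are \cite{GL}\footnote{
The Wess--Zumino term for $K=4$ contains all three pion fields. It has no part quadratic in the fluctuations and does not affect the pressure through order $p^6$.}
\begin{equation}
\mathcal L_4=\ell_1(h^\alpha_{\ \alpha})^2+\ell_2h_{\alpha\beta}h^{\alpha\beta},\quad
h_{\alpha\beta}=\partial_\alpha\vn\cdot\partial_\beta\vn\,.
\label{eq:L4}
\end{equation}

We work at zero temperature and use the variables
\begin{equation}
X=\mu^2,\quad x=\frac{X}{(4\pi F)^2},\quad z=\frac{M^4}{X^2},\quad L=\ln\frac{\Lambda^2}{X}.
\end{equation}
The scale $\Lambda$ is independent of $m$ and is fixed in Eq.~(\ref{eq:Lambda}).
With $D=X\partial/\partial X$ at fixed $m$,
\begin{equation}
Dx=x\,,\qquad Dz=-2z\,,\qquad DL=-1\,.
\end{equation}

For $z<1$ the ground state of Eq.~(\ref{eq:L2}) has $\phi_1=F\sqrt z$, and its pressure is $F^2X(1+z)/2$.
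The fields $\phi_2,\dots,\phi_K$ have mass $\mu$.
The fluctuation $\chi$ of $\phi_1$ mixes with the phonon $\psi$,
\begin{equation}
\mathcal L_{\chi\psi}=\frac{(\partial\chi)^2}{2(1-z)}-\frac X2\chi^2+\frac{1-z}{2}(\partial\psi)^2-2\mu\sqrt z\,\chi\dot\psi\,.
\end{equation}
For Euclidean momentum $p$ the determinant of this system is $p^2\mathcal D(p)$, with
\begin{equation}
\mathcal D(p)=p^2+X(1-z)+4Xz\,p_0^2/p^2\,.
\label{eq:det}
\end{equation}
At $z=0$ there are thus one massless mode and $K$ modes of mass $\mu$.
The latter are gapped Goldstone modes in the sense of Ref.~\cite{Nicolis}.

\subsection{Structure of the expansion}
\label{sec:structure}

Chiral power counting \cite{Weinberg,GL} organizes the pressure as
\begin{equation}
P=P_0(M)+\frac{F^2X}{2}\bigg[1+z+\sum_{k\ge1}x^kg_k(z,L)\bigg],
\label{eq:series}
\end{equation}
where $P_0$ is independent of $\mu$.
The function $g_k$ contains graphs with at most $k$ loops, and is a polynomial of degree at most $k$ in $L$.

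Its coefficients are smooth in $z$ on $0\le z<1$, including at $z=0$.
To see this, note that $\psi$ appears only through its derivatives.
When these are attached to the propagators, every line is $1/\mathcal D(p)$ times a factor bounded at small $p$, and $\mathcal D\ge X(1-z)$.
Derivatives with respect to $\sqrt z$ preserve this property, so they create no infrared divergence.
Moreover the rotation $(\phi_1,\phi_2)\to-(\phi_1,\phi_2)$ reverses the sign of $M^2$, so $g_k$ is even in $\sqrt z$.
In particular $g_k$ contains neither $\ln M$ nor a term linear in $M^2$.

Besides the pattern of symmetry breaking, we make the standard assumption of ChPT that the series is asymptotic and can be differentiated.
Precisely, for any fixed $z_1<1$, truncating the bracket in Eq.~(\ref{eq:series}) at order $k$ leaves an error $O[(xL)^{k+1}]$, uniformly in $z\le z_1$, and the same holds after applying $D$.
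We need $k=2$ and up to four derivatives.
All $O$ symbols in $x$, $z$, and $L$ below are uniform in $m$ and stable under $D$ in this sense.

\section{Loop corrections to the pressure}
\label{sec:loops}

Near the peak $z$ and $xL$ will turn out to be of the same size.
Second order in these two quantities requires $g_1$ through $O(z)$ and $g_2$ at $z=0$.
The corresponding loops for $K=2$ were computed in Ref.~\cite{AYZ}.
In the coordinates of Eq.~(\ref{eq:L2}) the calculation is short for any $K$.

In $d=4-2\epsilon$ dimensions everything reduces to
\begin{equation}
I=\int_p\frac1{p^2+X}=-\frac{X}{16\pi^2}\frac{\rme^{\epsilon\lambda}}{\epsilon}\,,\qquad\lambda=\ln\frac{\nu^2}{X}\,.
\label{eq:I}
\end{equation}
We have absorbed $(4\pi)^\epsilon\Gamma(1+\epsilon)/(1-\epsilon)$ into $\nu^{2\epsilon}$, which at one loop is the usual scheme of ChPT.

\subsection{One loop}

The one-loop pressure is
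\begin{equation}
P_{\rm 1\,loop}=-\frac{K-1}2\int_p\ln(p^2+X)-\frac12\int_p\ln\mathcal D(p)\,.
\end{equation}
At $z=0$ its derivative with respect to $X$ is $-KI/2$, so it equals $KX^2(1/\epsilon+\lambda+1/2)/64\pi^2$.
The tree term of Eq.~(\ref{eq:L4}) is $(\ell_1+\ell_2)X^2$.
We define $\Lambda$ by
\begin{equation}
\ell_1+\ell_2=\frac K{64\pi^2}\bigg(-\frac1\epsilon+\ln\frac{\Lambda^2}{\nu^2}+1\bigg).
\label{eq:Lambda}
\end{equation}
The sum of the two contributions is $KX^2(L+3/2)/64\pi^2$.

At first order in $z$ a term $M^4\ln X$ could appear, but it does not.
Expanding Eq.~(\ref{eq:det}) and averaging $p_0^2/p^2$ to $1/d$ gives
\begin{equation}
\frac{Xz}2\bigg(1-\frac4d\bigg)I\ \longrightarrow\ \frac{M^4}{64\pi^2}\,.
\end{equation}
The tree terms of order $p^4$, including the mass dependent operators, are $X^2$ times a polynomial in $z$.
Their $O(z)$ part is also a constant times $M^4$.
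We move these constants into $P_0$ and obtain
\begin{equation}
g_1=\frac K2\bigg(L+\frac32\bigg)+O(z^2L)\,.
\label{eq:g1}
\end{equation}

\subsection{Two loops}

We now set $z=0$.
In Minkowski notation the contractions at one point are
\begin{equation}
\langle\phi_a\phi_b\rangle=\delta_{ab}I\,,\quad
\langle\partial_\alpha\phi_a\partial_\beta\phi_b\rangle=\delta_{ab}\,\eta_{\alpha\beta}\frac{XI}d\,.
\end{equation}
Those of $\psi$ are scaleless and vanish.
Three graphs remain.

The quartic vertex $(\vphi\cdot\partial\vphi)^2/2F^2$ gives $KXI^2/2F^2$.

The cubic vertex $-\mu\vphi^2\dot\psi/F$, taken twice, gives
\begin{equation}
-\frac{KX}{F^2}\int_{p,q}\frac{p_0^2/p^2}{(q^2+X)[(p+q)^2+X]}=-\frac{KXI^2}{d\,F^2}\,.
\end{equation}
Here the $q$ integral depends only on $p^2$, so $p_0^2/p^2$ again averages to $1/d$.

The part of $\mathcal L_4$ quadratic in $\vphi$ is
\begin{equation}
\frac{2X}{F^2}\Big\{\ell_1\big[(\partial\vphi)^2-X\vphi^2\big]+\ell_2\big[\dot\vphi^2-X\vphi^2\big]\Big\}.
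\end{equation}
The $\ell_1$ term has zero expectation value.
Adding the three graphs and the tree term of order $p^6$, with bare coefficient $c_6$, we find
\begin{equation}
P^{(6)}=\frac{KX}{F^2}\bigg[\frac{d-2}{2d}I^2-\frac{2(d-1)}d\ell_2XI\bigg]+c_6X^3 .
\end{equation}

We insert Eq.~(\ref{eq:I}) and $\ell_2=\ell_2^r-1/(48\pi^2\epsilon)$.
The bracket becomes $(X/16\pi^2)^2$ times
\begin{align}
&\frac{1-\epsilon}{4-2\epsilon}\frac{\rme^{2\epsilon\lambda}}{\epsilon^2}
+\frac{3-2\epsilon}{2-\epsilon}\bigg(16\pi^2\ell_2^r-\frac1{3\epsilon}\bigg)\frac{\rme^{\epsilon\lambda}}\epsilon\nonumber\\
&\qquad=\frac{\lambda^2}4+\bigg(24\pi^2\ell_2^r-\frac16\bigg)\lambda+{\rm const.}+O(\epsilon)\,.
\end{align}
The poles in the constant are absorbed by $c_6$.
The terms $\lambda/\epsilon$, which no counterterm could remove, cancel only for the pole of $\ell_2$ used above.
This is the known pole, $\gamma_2=2/3$ in the notation of Ref.~\cite{GL}, which checks the calculation.
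Completing the square,
\begin{equation}
g_2=\frac K2\big(L_2^2+C\big)+O(zL^2)\,,
\label{eq:g2}
\end{equation}
where $L_2=\lambda+48\pi^2\ell_2^r-1/3$ and $C$ is a low energy constant of order $p^6$.
Both $C$ and $L_2-L$ are independent of $\mu$ and $m$.

\section{The peak of sound velocity}
\label{sec:peak}

We write the baryon density as $n_B=\partial P/\partial\mu=F^2\mu Z$.
Since $c_s^{-2}=\rmd\ln n_B/\rmd\ln\mu$,
\begin{equation}
c_s^{-2}=1+2W\,,\qquad W=D\ln Z\,.
\end{equation}
A maximum of $c_s$ is a minimum of $W$.

The function $Z$ is $1+D$ applied to the bracket in Eq.~(\ref{eq:series}).
With $r=z+xL$, Eqs.~(\ref{eq:g1}) and (\ref{eq:g2}) give
\begin{align}
Z&=1+Z_1+Z_2+O(xL\,r^2)\,,\nonumber\\
Z_1&=-z+Kx(L+1)\,,\nonumber\\
Z_2&=\frac K2x^2\big(3L_2^2-2L_2+3C\big)\,.
\label{eq:Z}
\end{align}

\subsection{Existence and uniqueness}
\label{sec:unique}

Fix any $z_1<1$ and consider the window
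\begin{equation}
M^2/\sqrt{z_1}\le X\le X_1\,.
\label{eq:window}
\end{equation}
Its lower end can be as close to the onset of condensation as we like.
Its upper end $X_1$ will be independent of $m$.

From Eq.~(\ref{eq:Z}), $\ln Z=\ln(1-z)+Kx(L+1)+O(xL\,r)$.
Hence
\begin{align}
W&=\frac{2z}{1-z}+KxL+O(xL\,r)\,,\nonumber\\
DW&=-\frac{4z}{(1-z)^2}+Kx(L-1)+O(xL\,r)\,,\nonumber\\
D^2W&=\frac{8z(1+z)}{(1-z)^3}+Kx(L-2)+O(xL\,r)\,.
\label{eq:W}
\end{align}
Choose $X_1$ so small that $L\ge4$ and each error term is at most $r/2$ in magnitude for $X\le X_1$.
This is possible because $xL\to0$ as $X\to0$.
As $K\ge2$, we then have $Kx(L-2)\ge xL$, and throughout the window
\begin{equation}
W\ge r/2>0\,,\qquad D^2W\ge r/2>0\,.
\label{eq:convex}
\end{equation}
Thus $c_s<1$, and $c_s^{-2}$ is a strictly convex function of $\ln\mu$.

Now let $m\to0$.
At the lower end $z=z_1$ while $xL\to0$, so $DW<0$.
At the upper end $x$ is fixed while $z\to0$, so $DW>0$.
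Therefore, for all sufficiently small $m$, the sound velocity has exactly one stationary point $X_*=\mu_*^2$ in the window.
It increases strictly below $\mu_*$ and decreases strictly above it.

No condition on the low energy constants was needed.
The sign of the term $KxL$ is fixed by the logarithm, which comes from the zero-point energy of the $K$ gapped modes.

\subsection{Position, height, and shape}
\label{sec:position}

For small $r$, Eq.~(\ref{eq:Z}) gives $W=W_1+W_2+O(r^3)$, with
\begin{align}
W_1&=DZ_1=2z+KxL\,,\nonumber\\
W_2&=DZ_2-Z_1W_1=Kx^2Q-Z_1W_1\,,
\end{align}
where
\begin{equation}
Q=3L_2^2-5L_2+3C+1\,.
\end{equation}
Let $X_0$ be the local minimum of $W_1$, and put $t=L(X_0)-1$ and $\zeta=z(X_0)$.
The condition $DW_1=0$ reads $Kxt=4\zeta$, or
\begin{equation}
X_0^3=\frac4K\frac{(4\pi F)^2M^4}t\,,\quad
\zeta=\bigg(\frac{Kt}4\bigg)^{\frac23}\bigg(\frac M{4\pi F}\bigg)^{\frac43}.
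\label{eq:X0}
\end{equation}
Since $X_0=\Lambda^2\rme^{-1-t}$, the number $t$ is the root larger than $1/3$ of
\begin{equation}
t\,\rme^{-3t}=\frac{4\rme^3}K\frac{(4\pi F)^2M^4}{\Lambda^6}\,.
\label{eq:t}
\end{equation}
For $m\to0$ we have $t\simeq\frac43\ln(F/M)$.
Both $X_0$ and $\zeta$ vanish, so $X_0$ lies inside the window (\ref{eq:window}).

At $X_0$ one finds
\begin{align}
W_1&=\frac{2\zeta(3t+2)}t\,,\qquad D^2W_1=\frac{4\zeta(3t-1)}t\,,\nonumber\\
Z_1&=-\frac{\zeta(3t+8)}t\,,\qquad Kx^2=\frac{16\zeta^2}{Kt^2}\,,\nonumber\\
DW_2&=Kx^2(2Q-6L_2+5)-W_1^2\,.
\end{align}
For $|\ln(X/X_0)|\le1$ the ratio $r/\zeta$ is bounded above and below by positive constants.
Since $DW(X_0)=O(\zeta^2)$, Eq.~(\ref{eq:convex}) implies that $\delta=\ln(X_*/X_0)$ is $O(\zeta)$.
Taylor expansion around $X_0$ then gives
\begin{align}
0&=DW_2+\delta\,D^2W_1+O(\zeta^3)\,,\nonumber\\
W(X_*)&=W_1+W_2+O(\zeta^3)\,.
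\end{align}
We arrive at our main result,
\begin{align}
\mu_*^2&=X_0\big[1+a_1\zeta+O(\zeta^2)\big]\,,\label{eq:mustar}\\
c_*^{-2}&=1+\bigg(12+\frac8t\bigg)\zeta+a_2\zeta^2+O(\zeta^3)\,,\label{eq:cstar}
\end{align}
where, with $Q$ and $L_2$ evaluated at $X_0$,
\begin{align}
a_1&=\frac{(3t+2)^2-\frac4K(2Q-6L_2+5)}{t(3t-1)}\,,\nonumber\\
a_2&=\frac{\frac{32}KQ-4(3t+2)(3t+8)}{t^2}\,.
\end{align}
These coefficients also have universal limits as $m\to0$, namely $a_1\to3-8/K$ and $a_2\to96/K-36$.
In QC$_2$D the limits are $1$ and $-12$.

The physical pion mass and decay constant differ from $M$ and $F$ by relative amounts $O[(M/F)^2\ln(F/M)]=O(\zeta^{3/2})$.
They can therefore be used in all the terms displayed, with errors $O(\zeta^{3/2})$ in Eq.~(\ref{eq:mustar}) and $O(\zeta^{5/2})$ in Eq.~(\ref{eq:cstar}).
Setting $K=4$ gives Eq.~(\ref{eq:main}).

The density at the peak is $n_*=F^2\mu_*[1+O(\zeta)]$.
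In terms of the quark mass,
\begin{equation}
n_*\propto\frac{m^{1/3}}{|\ln m|^{1/6}}\,,\qquad 1-c_*^2\propto\big(m\,|\ln m|\big)^{2/3}.
\label{eq:scaling}
\end{equation}

The shape of the peak follows from $W_1$.
At fixed $y=\mu^2/\mu_*^2$,
\begin{equation}
1-c_s^2=4\zeta\bigg[\frac1{y^2}+2y+\frac{2y(1-\ln y)}t\bigg]+O(\zeta^2)\,.
\end{equation}
Hence both QC$_2$D and isospin QCD approach the curve
\begin{equation}
\lim_{m\to0}\frac{1-c_s^2}{1-c_*^2}=\frac13\bigg(\frac{\mu_*^4}{\mu^4}+\frac{2\mu^2}{\mu_*^2}\bigg).
\label{eq:shape}
\end{equation}

\subsection{Range of validity}
\label{sec:validity}

Equation~(\ref{eq:t}) has a root $t>1/3$ only if its right side is below $1/(3\rme)$.
For QCD we can estimate what this requires.
In terms of the usual constants, Eq.~(\ref{eq:Lambda}) reads $\ln(\Lambda^2/m_{\pi,\rm phys}^2)=(\bar\ell_1+2\bar\ell_2)/3-1$.
The values $\bar\ell_1=-0.4$, $\bar\ell_2=4.3$, and $F\simeq88$ MeV used in Ref.~\cite{AYZ} give $\Lambda\simeq0.33$ GeV, and the condition becomes $M\lesssim40$ MeV.
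This is only a rough guide, since higher orders matter when $t$ is small.
It does explain why no peak appeared in Refs.~\cite{AYZ,Ma}: at the physical mass the peak has left the chiral domain.
The pions in present QC$_2$D simulations are heavier still.

Our uniqueness statement concerns the window (\ref{eq:window}).
It does not exclude further maxima at $\mu$ of the order of the hadronic scale.
By causality, such a maximum could exceed $c_*^2$ by at most $O(\zeta)$.

\section{A sum rule from pion scattering}
\label{sec:sumrule}

The scale $\Lambda$ carries the leading effect of everything heavier than the pions.
We now express it through a cross section.
Forward dispersion relations for $\ell_1$ and $\ell_2$ go back to Ref.~\cite{Pham}, and their connection with subluminal propagation to Ref.~\cite{Adams}.
Here they give a quantitative formula for $c_s$.

Take $\mu=M=0$ in Eq.~(\ref{eq:L2}).
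By the unbroken symmetry, the amplitude $T$ for $\psi\psi\to\psi\psi$ equals that for $\pi^0\pi^0\to\pi^0\pi^0$.
There is no $\psi^4$ vertex in $\mathcal L_2$, while $\mathcal L_4$ contributes $2(\ell_1+\ell_2)s^2/F^4$ in the $s$ channel.
The vertex $-\vphi^2(\partial\psi)^2/2F^2$ gives the amplitude $s/F^2$ for $\psi\psi\to\phi_a\phi_a$.
It leads to the loop
\begin{equation}
\frac K2\frac{s^2}{F^4}\frac1{16\pi^2}\bigg(\frac1\epsilon+1+\ln\frac{\nu^2}{-s}\bigg).
\end{equation}
Adding the crossed channels and using Eq.~(\ref{eq:Lambda}), the forward amplitude is
\begin{equation}
\frac{T(s)}{s^2}=\frac K{32\pi^2F^4}\bigg(\ln\frac{\Lambda^2}{-s}+\ln\frac{\Lambda^2}s+4\bigg)+O(s\ln^2s)\,.
\label{eq:T}
\end{equation}

In this section only, we assume in addition that $T$ has the usual analyticity and that $T/s^2\to0$ at infinity.
It is even in $s$, and ${\rm Im}\,T=s\,\sigma(s)$, where $\sigma$ is the $\pi^0\pi^0$ total cross section of the massless theory.
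Cauchy's theorem at $s=\rmi s_0$ gives
\begin{equation}
\frac{T(\rmi s_0)}{(\rmi s_0)^2}=\frac2\pi\int_0^\infty\frac{\sigma(s)\,\rmd s}{s^2+s_0^2}\,.
\end{equation}
For $s_0=\rme^2X$, the leading term of Eq.~(\ref{eq:T}) is $KL/(16\pi^2F^4)$.
Inserting this into $1-c_s^2=2W_1+O(r^2)$, we obtain
\begin{equation}
1-c_s^2=\frac{4M^4}{\mu^4}+\frac{4F^2\mu^2}\pi\int_0^\infty\!\frac{\sigma(s)\,\rmd s}{s^2+\rme^4\mu^4}+O(r^2)\,.
\label{eq:sumrule}
\end{equation}

Every channel of pion scattering thus lowers the sound velocity.
At fixed $F$ and $M$, a larger cross section at hadronic energies means a larger $\Lambda$ and a larger $t$.
At leading order $\mu_*^6\propto1/t$ and $1-c_*^2\propto(12+8/t)\,t^{2/3}$, and the latter increases for $t>1/3$.
The peak then becomes lower and moves to lower density.

As a check, the tree level $\sigma$ meson of the linear sigma model has $\sigma(s)=\pi m_\sigma^2\,\delta(s-m_\sigma^2)/F^2$.
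The second term of Eq.~(\ref{eq:sumrule}) is then $4\mu^2/m_\sigma^2$.
This agrees with the expansion of Eq.~(48) of Ref.~\cite{Kawaguchi}, so the power $m_\pi^{2/3}$ is implicit in that model.
In the gauge theory, however, the two-Goldstone continuum gives $\sigma\simeq Ks/(32\pi F^4)$ at small $s$.
It produces the logarithm, and as $m\to0$ it outweighs any resonance.

\section{The NJL model and quark saturation}
\label{sec:NJL}

The densities of quark saturation and of core overlap estimated in Ref.~\cite{KS} are set by the size of the quark wave function in a diquark.
They stay finite in the chiral limit if this size does, as is also assumed in Ref.~\cite{McLerran26}.
By Eq.~(\ref{eq:scaling}), $n_*$ is then parametrically smaller than both.
ChPT does not define a quark occupation probability, so we examine this point in the NJL model of Ref.~\cite{KS}.
There the expansion of the pressure can be proved.

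\subsection{Mean field pressure}

For equal chiral and diquark couplings $G$, the homogeneous mean field potential is
\begin{equation}
\Omega=-4\int_\vk(\omega_++\omega_-)+\frac{(M_q-m)^2+\Delta^2}{4G}\,.
\end{equation}
Here $\omega_\pm=\sqrt{(E\pm\mu/2)^2+\Delta^2}$ and $E=\sqrt{\vk^2+M_q^2}$.
The integral $\int_\vk=\int\rmd^3k/(2\pi)^3$ is cut off at $|\vk|=k_c$.
We put $M_q=R\cos\vartheta$, $\Delta=R\sin\vartheta$, $\omega=\sqrt{\vk^2+R^2}$, and
\begin{equation}
U(R)=\frac{R^2}{4G}-8\int_\vk\omega\,,\qquad\mathcal F(R)^2=\int_\vk\frac{2R^2}{\omega^3}\,.
\end{equation}
The function $U$ is strictly convex in $R^2$.
In the broken phase it has a unique minimum $R_0>0$, where $U''=4F^2$ with $F=\mathcal F(R_0)$.

Near $R=R_0$ and $X=0$ the potential is analytic, and
\begin{align}
-\Omega={}&-U(R)-\frac{m^2}{4G}+\frac{mR}{2G}\cos\vartheta+\frac X2\mathcal F^2\sin^2\vartheta\nonumber\\
&+\frac{X^2}{16}\int_\vk\frac{\Delta^2(4E^2-\Delta^2)}{\omega^7}+O(X^3)\,.
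\label{eq:NJLexp}
\end{align}
Define $M^2=mR_0/(2GF^2)$, and hold $\sqrt z=M^2/X$ fixed as $X\to0$.
The implicit function theorem gives an analytic minimizer $R=R_0+O(X)$ for each $\vartheta$.
Apart from terms independent of $\mu$ and $\vartheta$, we are left with
\begin{equation}
-\frac\Omega X=\frac{F^2}2\big(\sin^2\vartheta+2\sqrt z\cos\vartheta\big)+O(X)\,.
\end{equation}
For $z<1$ its maximum at $\cos\vartheta=\sqrt z+O(X)$ is nondegenerate.
The pressure is therefore analytic in $X$ and $\sqrt z$.
It is even in $\sqrt z$, because $\Omega$ is invariant under $(m,M_q)\to-(m,M_q)$.
Thus
\begin{equation}
P=P_0+\frac{F^2X}2(1+z)+X^2\big[\ell+O(z)+O(X)\big]\,.
\end{equation}

The constant $\ell$ is the sum of the $X^2$ term in Eq.~(\ref{eq:NJLexp}) at $M_q=0$ and the gain from the shift of $R$,
\begin{equation}
\ell=\frac{v^3(3v^2-1)}{96\pi^2}+\frac{\mathcal F'(R_0)^2}8\,,\quad v=\frac{k_c}{\sqrt{k_c^2+R_0^2}}\,.
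\end{equation}
For $v\to1$ the first term reproduces the pressure $\mu^4/48\pi^2$ of free massless quarks.
We have $\ell>0$ whenever $k_c>R_0/\sqrt2$.
This holds in Ref.~\cite{KS}, where $k_c=1$ GeV and $R_0\simeq0.3$ GeV.

Equation~(\ref{eq:W}) now holds with each of $KxL$, $Kx(L-1)$, and $Kx(L-2)$ replaced by $4\ell X/F^2$, and with $x$ in place of $xL$ in the errors.
The argument of Sec.~\ref{sec:peak} again yields a unique peak in the window, with
\begin{equation}
\mu_*^6=\frac{F^2M^4}\ell\,,\qquad1-c_*^2=\frac{12M^4}{\mu_*^4}\,,
\end{equation}
up to relative errors $O(m^{2/3})$.
The model has the exponents, the factor $12$, and the limiting shape (\ref{eq:shape}) of QC$_2$D.
It misses the logarithm, because the mean field omits Goldstone loops.

\subsection{Occupation probability at the peak}

The occupation probability of a quark level is
\begin{equation}
f(k)=\frac12\bigg(1-\frac{E-\mu/2}{\omega_-}\bigg),
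\end{equation}
which decreases with $k$.
At the peak both $\mu_*$ and $M_q\simeq R_0M^2/\mu_*^2$ are $O(m^{1/3})$, while $\Delta\to R_0$.
Hence
\begin{equation}
\max_kf(k)=f(0)=\frac12+O(m^{1/3})\qquad(\mu=\mu_*)\,.
\end{equation}
The sound velocity thus rises almost to the speed of light and turns over while no quark level is close to saturation.

\section{Summary}
\label{sec:summary}

We have determined the peak of the sound velocity in QC$_2$D near the chiral limit, assuming only the chiral expansion.
Our findings are the following.

(i) In the window (\ref{eq:window}), $c_s^{-2}$ is strictly convex in $\ln\mu$.
For light enough quarks $c_s$ has exactly one maximum there, whatever the low energy constants are.

(ii) Its position and height are given by Eqs.~(\ref{eq:mustar}) and (\ref{eq:cstar}), and its limiting shape by Eq.~(\ref{eq:shape}).
Up to logarithms, $\mu_*\propto m^{1/3}$ and $1-c_*^2\propto m^{2/3}$.
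The peak defines a scale between the onset of condensation, $\mu\propto m^{1/2}$, and the hadronic scale.

(iii) The decrease beyond the peak comes from the zero-point energy of the gapped Goldstone modes.
At leading logarithmic order, QC$_2$D and isospin QCD differ only in the number of these modes, four and two.

(iv) Under the usual dispersive assumptions, heavier states enter through the positive sum rule (\ref{eq:sumrule}).
The $\sigma$ meson mechanism of Ref.~\cite{Kawaguchi} is one term in it.

(v) Quark saturation is not necessary for a peak.
In the NJL model of Ref.~\cite{KS} the largest occupation probability at the peak tends to $1/2$.
For heavier quarks the scales in (ii) merge, and our results do not exclude a role of saturation there.

Following the peak to lower quark masses on the lattice would help to separate these mechanisms.
A peak tied to saturation stays at a finite density, whereas the one derived here moves toward zero density as its height approaches $1$.

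\end{document}
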